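\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\naturals}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\diff}{\mathop{}\!d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lipnorm}[1]{\norm{#1}_{\textup{Lip}}}
\newcommand{\charfun}{\mathbf{1}}
\newcommand{\leqs}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{Cov}

\title[Thin Annuli and Recurrence]
{Thin Annuli and the Strong Borel--Cantelli Lemma for Recurrence}
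\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact manifold and
  let $\mu$ be an invariant measure of positive entropy whose $2$-fold
  correlations decay exponentially for Lipschitz observables. For balls
  $B_k(x)$ shrinking to $x$, prescribed either by their measures or by
  their radii, we prove that
  \[
    \lim_{n \to \infty}\frac{\sum_{k=1}^{n} \charfun_{B_k(x)}(f^{k}x)}
    {\sum_{k=1}^{n} \mu(B_k(x))} = 1
  \]
  for $\mu$-a.e.\ $x$ at which the denominator diverges. Nothing is
  assumed about the rate of shrinking, short returns, multiple mixing
  or the measure of annuli. In particular, the result holds for all
  equilibrium states of H\"older potentials on mixing basic sets of
  $C^{1+\alpha}$ Axiom~A diffeomorphisms. A main step is to show that
  every ergodic measure of positive entropy of a $C^{1+\alpha}$
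  diffeomorphism has the full thin annuli property.
\end{abstract}

\maketitle

\section{Introduction}
By Poincar\'e's theorem, almost every orbit of a probability-preserving
system $(X,\mu,T)$ on a separable metric space comes back arbitrarily
close to its starting point. Boshernitzan \cite{Bos} gave a rate in
terms of the Hausdorff measures of $X$. For chaotic systems one hopes to
count the close returns. Given balls $B_k(x)$ centred at $x$, the
expected statement is that
\begin{equation}\label{eq:sbc}
  \lim_{n \to \infty}\frac{\sum_{k=1}^{n} \charfun_{B_k(x)}(T^{k}x)}
  {\sum_{k=1}^{n} \mu(B_k(x))} = 1
\end{equation}
for $\mu$-a.e.\ $x$ at which the denominator diverges. This is the
strong Borel--Cantelli lemma for recurrence. Its analogue for targets
that do not depend on $x$ goes back to Philipp \cite{Phi}; see Chernov
and Kleinbock \cite{CK} for Anosov diffeomorphisms.

Persson \cite{Per} proved \eqref{eq:sbc} for a class of interval maps
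and balls of prescribed measure $M_k$, provided that
\begin{equation}\label{eq:oldseq}
  M_k \geq \frac{(\log k)^{4+\varepsilon}}{k}
  \quad\text{and}\quad
  \lim_{t \to 1^{+}}\limsup_{k\to \infty}
  \frac{M_k}{M_{\lfloor tk\rfloor}} = 1.
\end{equation}
Rodriguez Sponheimer \cite{RS} extended this, for $M_k\to0$, to systems
with exponential decay of $3$-fold correlations and power bounds on the
measures of balls and annuli. His theorem covers those equilibrium
states of Axiom~A diffeomorphisms of an $N$-dimensional manifold for
which
\begin{equation}\label{eq:olddim}
  \mu(B(x,r)) \leq c r^{s}
  \quad\text{for all $x$ and $r$, with some $s>N-1$}.
\end{equation}
The two authors \cite{PRS} then replaced \eqref{eq:oldseq} by an upper
bound of the form $M_k \leq C(\log k)^{-p}$ and obtained an error term,
at the price of an additional hypothesis on short returns. Among
diffeomorphisms, they verify this hypothesis for hyperbolic
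automorphisms of $\mathbb{T}^2$ with Lebesgue measure. For other Gibbs
measures it is left unverified in \cite{RS2}, even for the cat map.
More is known for expanding systems, by work of He \cite{He}, of
Levesley, Li, Simmons and Velani \cite{LLSV}, and of Huang, Li and
Velani \cite{HLV}. The last of these treats all sequences $M_k\to0$ for
Gibbs measures on self-conformal sets. See \cite{Survey} for a survey.

We remove both \eqref{eq:oldseq} and \eqref{eq:olddim}. A ball of
measure exactly $M_k$ is not known to exist in this generality, so, as
in \cite[Lemma~3.1]{RS}, we put $B_k(x)=B(x,r_k(x))$ with
\begin{equation}\label{eq:radius}
  r_k(x) = \inf\{r \geq 0 : \mu(B(x,r)) \geq M_k\}.
\end{equation}
Our main results are Theorems~\ref{thm:general} and \ref{thm:annuli}.
Here is their application to Axiom~A diffeomorphisms.

\begin{theorem}\label{thm:main}
  Let $f$ be an Axiom~A diffeomorphism of a compact $N$-dimensional
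  Riemannian manifold $M$, topologically mixing on a basic set $\Omega$
  that is not a single point. Let $\mu$ be the equilibrium state of a
  H\"older continuous potential on $\Omega$, and let $(M_k)$ be any
  sequence in $[0,1]$ converging to $0$ such that
  $\Phi(n)=\sum_{k=1}^n M_k\to\infty$.
  \begin{enumerate}
    \item[(i)] If $f$ is $C^{1+\alpha}$ for some $\alpha>0$, then for
      $\mu$-a.e.\ $x$ we have $\mu(B_k(x))=(1+o(1))M_k$ and
      \[
        \lim_{n\to\infty}\frac{1}{\Phi(n)}
        \sum_{k=1}^{n} \charfun_{B_k(x)}(f^{k}x)=1.
      \]
    \item[(ii)] Let $f$ be merely $C^1$. Suppose that the stable or the
      unstable bundle of $\Omega$ is one-dimensional, as is always the
      case when $N\leq3$, or that \eqref{eq:olddim} holds. Then for
      $\mu$-a.e.\ $x$ we have $\mu(B_k(x))=M_k$ for large $k$ and, for
      every $\varepsilon>0$,
      \[
        \sum_{k=1}^{n} \charfun_{B_k(x)}(f^{k}x)
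        =\Phi(n)+O\bigl(\Phi(n)^{1/2}(\log\Phi(n))^{3/2+\varepsilon}\bigr).
      \]
  \end{enumerate}
  If instead $\sum_k M_k<\infty$, then in both cases $\mu$-a.e.\ $x$
  satisfies $f^kx\in B_k(x)$ for only finitely many $k$.
\end{theorem}

Thus the divergence of $\sum_k M_k$ is necessary and sufficient. The
sequence need not be monotone, and the divergence may be arbitrarily
slow.

\subsection*{Paper Structure}
Section~\ref{sec:results} contains the general results and a corollary
on return times. Section~\ref{sec:lemmas} collects bounds on the measure
of balls. In Section~\ref{sec:annuli} we show that measures of positive
entropy do not concentrate near spheres. In Section~\ref{sec:props} we
estimate correlations for balls with a fixed typical centre and transfer
the estimate to recurrence. The proofs are completed in
Section~\ref{sec:proofs}. Section~\ref{sec:final} gives a
counterexample, further applications and the cases left open.

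\section{Results}\label{sec:results}
\subsection{Setting and Notation}
Let $(X,d)$ be a compact metric space and let $T\colon X\to X$ preserve
a Borel probability measure $\mu$. Balls $B(x,r)$ are open, and
$\overline B(x,r)=\{y:d(x,y)\leq r\}$. We give $X\times X$ the sum
metric. The norm $\lipnorm{\cdot}$ is the sum of the supremum norm and
the Lipschitz constant, and
$\cov(\varphi,\psi)=\int\varphi\psi\diff\mu
-\int\varphi\diff\mu\int\psi\diff\mu$.
The notation $a\leqs b$ means $a\leq Cb$ with $C$ depending only on the
system. Constants in $O(\cdot)$ may also depend on the point $x$ and the
radii under consideration. For $\varepsilon>0$ we put
\[
  \ecal_\varepsilon(t)=(2+t)^{1/2}\bigl(\log(2+t)\bigr)^{3/2+\varepsilon}.
\]

\begin{assumption}\label{as:packing}
  There is $K>0$ such that, for $0<\delta\leq1$, any family of disjoint
  balls of radius $\delta$ in $X$ has $\leqs\delta^{-K}$ members.
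\end{assumption}

\begin{assumption}\label{as:mixing}
  The map $T$ is $L$-Lipschitz for some $L\geq2$, the measure $\mu$ has
  no atoms, and there is $\tau>0$ such that
  \[
    |\cov(\varphi,\psi\circ T^n)|
    \leqs e^{-\tau n}\lipnorm{\varphi}\lipnorm{\psi}
  \]
  for all Lipschitz functions $\varphi,\psi$ and all $n\geq0$.
\end{assumption}

\begin{definition}
  The measure $\mu$ has \emph{thin annuli} at $x\in\supp\mu$ if, for
  some integer $A\geq2$,
  \begin{equation}\label{eq:thin}
    \lim_{r\to0}\frac{\mu(B(x,r+r^A))}{\mu(B(x,r-r^A))}=1.
  \end{equation}
  It has \emph{H\"older annuli} at $x$ if there are $C,a,\rho_0>0$,
  which may depend on $x$, such that
  \begin{equation}\label{eq:holder}
    \mu\{y:|d(x,y)-r|\leq t\}\leq Ct^a
    \quad\text{for all $0\leq r\leq\rho_0$ and $t>0$}.
  \end{equation}
\end{definition}

The annulus hypothesis of \cite{RS,PRS} is the uniform bound
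\begin{equation}\label{eq:oldannulus}
  \mu\{y:\rho\leq d(x,y)<\rho+t\}\leqs t^a
  \quad\text{for all $x\in X$ and $0<t<\rho\leq\rho_0$}.
\end{equation}
It implies \eqref{eq:holder} at every non-isolated point $x$. This is
immediate for $r>4t$. For $r\leq4t$, note that $\overline B(x,5t)$ lies
in an annulus of width $11t$ around a fixed nearby point $x'\neq x$.

\subsection{Main Results}

\begin{theorem}\label{thm:general}
  Suppose that Assumptions~\ref{as:packing} and \ref{as:mixing} hold.
  Let $r_k\colon X\to[0,\infty)$ be $1$-Lipschitz functions converging
  to $0$ almost everywhere, and put $B_k(x)=B(x,r_k(x))$,
  \[
    S_n(x)=\sum_{k=1}^n\charfun_{B_k(x)}(T^kx),
    \qquad \Phi_n(x)=\sum_{k=1}^n\mu(B_k(x)).
  \]
  Then the following hold for $\mu$-a.e.\ $x$.
  \begin{enumerate}
    \item[(a)] If $\mu$ has thin annuli at $x$, then $S_n(x)$ is bounded
      when $\Phi_n(x)$ is bounded, and $S_n(x)/\Phi_n(x)\to1$
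      otherwise.
    \item[(b)] If $\mu$ has H\"older annuli at $x$, then
      $S_n(x)=\Phi_n(x)+O(\ecal_\varepsilon(\Phi_n(x)))$ for every
      $\varepsilon>0$.
  \end{enumerate}
\end{theorem}

The theorem applies to the radii \eqref{eq:radius} for every sequence
$M_k\to0$, by Lemma~\ref{lemma:radii}. So for Lipschitz maps, part (b)
contains \cite[Theorem~2.2]{RS} and \cite[Theorem~3]{PRS}, without their
hypotheses of $3$-fold mixing, short returns or rates for $(M_k)$. The
theorem also applies to radii that do not depend on $x$, a case singled
out in \cite{Survey}. Then $\Phi_n(x)$ may vary greatly with $x$.

For smooth systems the hypothesis in part (a) is automatic.

\begin{theorem}\label{thm:annuli}
  Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian
  manifold and let $\mu$ be an ergodic invariant probability measure of
  positive entropy. Then there is $A$ such that \eqref{eq:thin} holds
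  for $\mu$-a.e.\ $x$.
\end{theorem}

In the terminology of Pawelec, Urba\'nski and Zdunik \cite{PUZ}, such a
measure has the full thin annuli property. They established that
property for conformal iterated function systems, and for arbitrary
measures in $\reals^N$ they obtained it along a large set of radii.
Theorem~\ref{thm:annuli} gives all radii without conformality. Combining
the two theorems yields the result in the abstract.

\begin{corollary}\label{cor:smooth}
  Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian
  manifold and let $\mu$ be an invariant probability measure of positive
  entropy with exponential decay of $2$-fold correlations for Lipschitz
  observables. For any $1$-Lipschitz radii $r_k$ converging to $0$
  almost everywhere, the conclusion of Theorem~\ref{thm:general}(a)
  holds for $\mu$-a.e.\ $x$.
\end{corollary}

\begin{remark}
  The proof of Theorem~\ref{thm:general} works for any sets between
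  $B(x,r_k(x))$ and $\overline B(x,r_k(x))$. For the radii
  \eqref{eq:radius}, every open ball around $x$ of measure exactly $M_k$
  agrees with such a set on $\supp\mu$.
\end{remark}

\subsection{Return Times Corollary}
Write $\tau_B(x)=\inf\{k\geq1:T^kx\in B\}$. Since sequences at the
borderline of divergence are now allowed, we can say how much earlier
than its expected time a return can occur. A logarithm law of this type
is proved in \cite{DFL} for smooth measures with multiple mixing.

\begin{corollary}\label{cor:return}
  For $f$ and $\mu$ as in Corollary~\ref{cor:smooth} and for
  $\mu$-a.e.\ $x$,
  \[
    \liminf_{r\to0}
    \frac{\log\bigl(\tau_{B(x,r)}(x)\,\mu(B(x,r))\bigr)}
    {\log|\log\mu(B(x,r))|}=-1.
  \]
\end{corollary}

\section{Properties of \texorpdfstring{$\mu$}{mu} and
  \texorpdfstring{$r_k$}{r\_k}}\label{sec:lemmas}

The first lemma is a variant of \cite[Lemmas~3.1 and 3.2]{RS}, and the
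second is standard.

\begin{lemma}\label{lemma:radii}
  Let $\mu$ have no atoms and let $M_k\to0$. The functions
  \eqref{eq:radius} are $1$-Lipschitz and converge to $0$ on $\supp\mu$.
  Let $x\in\supp\mu$. If $\mu$ has thin annuli at $x$, then
  $\mu(B_k(x))=(1+o(1))M_k$. If it has H\"older annuli at $x$, then
  $\mu(B_k(x))=M_k$ for large $k$.
\end{lemma}

\begin{proof}
  The Lipschitz bound follows from $B(y,r)\subset B(x,r+d(x,y))$. If
  $x\in\supp\mu$ and $r>0$, then eventually $M_k\leq\mu(B(x,r))$, and so
  $r_k(x)\leq r$. The remaining claims follow from
  $\mu(B(x,r_k(x)))\leq M_k\leq\mu(\overline B(x,r_k(x)))$.
\end{proof}

\begin{lemma}\label{lemma:lower}
  Under Assumption~\ref{as:packing}, for $\mu$-a.e.\ $x$ we have
  $\mu(B(x,r))\geq r^{K+1}$ for all small $r$.
\end{lemma}

\begin{proof}
  The set where $\mu(B(x,2^{-i}))\leq2^{-i(K+1/2)}$ is covered by
  $\leqs2^{iK}$ balls of radius $2^{-i}$ centred in it. Hence it has
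  measure $\leqs2^{-i/2}$, which is summable.
\end{proof}

We will use the cut-off functions
\[
  \chi(t)=\min\{1,\max\{0,1-t\}\},
  \qquad b_{x,\rho}(y)=\chi\bigl(d(x,y)/\rho-1\bigr).
\]
Thus $b_{x,\rho}$ equals $1$ on $\overline B(x,\rho)$, vanishes outside
$B(x,2\rho)$, and has norm at most $2/\rho$ when $\rho\leq1$. Put
$\omega(r)=\sup_x\mu(B(x,r))$. Mixing alone gives a bound on $\omega$
that can take the place of the power bound assumed in \cite{RS,PRS}.

\begin{lemma}\label{lemma:upper}
  Under Assumption~\ref{as:mixing}, $\omega(r)=O(|\log r|^{-p})$ as
  $r\to0$, for every $p>0$.
\end{lemma}

\begin{proof}
  Since $X$ is compact and $\mu$ has no atoms, $\omega(r)\to0$. The
  function $b_{x,\rho/2}\cdot(b_{T^nx,\rho/2}\circ T^n)$ equals $1$ on
  $B(x,\rho L^{-n}/2)$, so
  \[
    \omega(\rho L^{-n}/2)\leq\omega(\rho)^2+C\rho^{-2}e^{-\tau n}.
  \]
  Taking $n=\lceil4|\log\rho|/\tau\rceil$, we find $q\geq2$ such that
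  $\omega(\rho^q)\leq\omega(\rho)^2+\rho$ for all small $\rho$. Fix a
  small $\rho\leq1/16$ with $\omega(\rho)\leq1/4$. By induction,
  $\omega(\rho^{q^j})\leq2^{-1-2^j}$. Hence for
  $\rho^{q^{j+1}}\leq r\leq\rho^{q^j}$ we have
  $\omega(r)|\log r|^p\leq2^{-2^j}(q^{j+1}|\log\rho|)^p$, which is
  bounded in $j$.
\end{proof}

\section{Measure of Annuli}\label{sec:annuli}
Until \S\ref{sec:codim}, $f\colon M\to M$ and $\mu$ are as in
Theorem~\ref{thm:annuli}, with $\alpha\leq1$ and $N=\dim M$. The measure
may live on a submanifold, so it can charge a hypersurface. We construct
a measurable bundle $V$ of directions in which $\mu$ spreads, and show
that $\mu$ does not concentrate near hypersurfaces transverse to $V$. We
then show that most small spheres are transverse to $V$ at most points.

\subsection{The Bundle \texorpdfstring{$V$}{V}}
We need two standard results. The first is due to Ledrappier and
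Strelcyn \cite{LS} and Ledrappier and Young
\cite[\S3.1 and Corollary~5.3]{LY}, and was extended from $C^2$ to
$C^{1+\alpha}$ by Brown \cite{Bro}. There is a measurable partition
$\xi$, subordinate to the unstable manifolds, such that $f^{-1}\xi$
refines $\xi$ and $H_\mu(f^{-1}\xi\mid\xi)=h_\mu(f)$. In particular, for
a.e.\ $z$ and all $z'\in\xi(z)$, the number
\[
  \lambda(z,z')=-\limsup_{n\to\infty}\frac1n\log d(f^{-n}z,f^{-n}z')
\]
is at least the smallest positive Lyapunov exponent. (In
Theorem~\ref{thm:main} one can take $\xi=\bigvee_{n\geq0}f^n\mathcal R$
for a Markov partition $\mathcal R$.)

Let $\mu_z$ be the conditional measure on $\xi(z)$ and put
$\xi_n=f^{-n}\xi$. The conditional measure on $\xi_n(z)$ is
$f^{-n}_*\mu_{f^nz}$. As the entropy is finite, for a.e.\ $z$ and all
$n\geq0$ we have $\mu_z(\xi_n(z))>0$ and
\begin{equation}\label{eq:conditional}
  f^{-n}_*\mu_{f^nz}=\mu_z(\,\cdot\mid\xi_n(z)).
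\end{equation}
Define a measure on pairs by $d\nu(z,z')=d\mu_z(z')\,d\mu(z)$. As the
entropy is positive, $\nu$ is not carried by the diagonal, and off the
diagonal $\lambda(z,z')$ is finite. So the $\nu$-essential infimum
$\lambda$ of $\lambda(z,z')$ lies in $(0,\infty)$.

The second result is Oseledets' theorem. Let $\lambda_i$ be the Lyapunov
exponents, $T_zM=\bigoplus_iE_i(z)$ the splitting, and $\pi_i$ the
associated projections. Let $E(z)$ be the space with exponent $\lambda$
and $\pi$ the projection onto it, both understood to be zero if
$\lambda$ is not an exponent. Fix $\eta>0$ so small that
\[
  (1+\alpha)(\lambda-\eta)\geq\lambda+8\eta
  \quad\text{and}\quad
  |\lambda_i-\lambda|\geq7\eta \text{ whenever } \lambda_i\neq\lambda.
\]
Almost every $z$ is \emph{$R$-regular} for some $R$, meaning that for
all $i$ and $n\geq0$
\begin{gather*}
  \norm{Df^{-n}|_{E_i(z)}}\leq Re^{(-\lambda_i+\eta)n},\qquad
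  \norm{Df^{n}|_{E_i(f^{-n}z)}}\leq Re^{(\lambda_i+\eta)n},\\
  \norm{\pi_i(f^{-n}z)}\leq Re^{\eta n}.
\end{gather*}
Call $z$ and $z'$ \emph{$R$-close} if
$d(f^{-n}z,f^{-n}z')\leq Re^{-(\lambda-\eta)n}$ for all $n\geq0$. By the
definition of $\lambda$, $\nu$-a.e.\ pair is $R$-close for some $R$. For
an $R$-close pair this distance is less than half the injectivity radius
once $n\geq n_0=n_0(R)$, and we then put
$u_n(z,z')=\exp_{f^{-n}z}^{-1}(f^{-n}z')$.

The next lemma is a Perron-type linearisation, proved in the classical
way by variation of constants.

\begin{lemma}\label{lemma:linear}
  Let $z$ be $R$-regular and let $z'$ be $R$-close to $z$. Then the
  limit $v(z,z')=\lim_n Df^n\pi u_n(z,z')\in E(z)$ exists, and
  \begin{equation}\label{eq:linear}
    |u_n(z,z')-Df^{-n}v(z,z')|\leq C_Re^{-(\lambda+5\eta)n}
    \quad\text{for $n\geq n_0$}.
  \end{equation}
  Moreover, for every $c>0$ there is $\delta=\delta(R,c)>0$ such that
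  $|v(z,z')-v(z,z'')|\leq c$ whenever $z''$ is also $R$-close to $z$ and
  $d(z',z'')\leq\delta$.
\end{lemma}

\begin{proof}
  Constants here depend on $R$ but not on the points. Since $f^{-1}$ is
  $C^{1+\alpha}$,
  \[
    |u_{n+1}-Df^{-1}u_n|\leq C|u_n|^{1+\alpha}
    \leq Ce^{-(\lambda+8\eta)n}.
  \]
  The vectors $a_n^i=Df^n\pi_iu_n\in E_i(z)$ therefore satisfy
  \[
    |a^i_n|\leq Ce^{(\lambda_i-\lambda+3\eta)n},\qquad
    |a^i_{n+1}-a^i_n|\leq Ce^{(\lambda_i-\lambda-6\eta)n}.
  \]
  If $\lambda_i=\lambda$, then $a^i_n$ converges to a vector $v$ and
  $|a^i_n-v|\leq Ce^{-6\eta n}$. If $\lambda_i<\lambda$, then
  $a_n^i\to0$ and we sum the increments from $n$ to $\infty$. If
  $\lambda_i>\lambda$, we sum them from $n_0$ to $n$. In both of these
  cases $|a^i_n|\leq Ce^{(\lambda_i-\lambda-6\eta)n}$. Applying
  $Df^{-n}$ and adding the components gives \eqref{eq:linear}.

  For fixed $n\geq n_0$, the vector $Df^n\pi u_n(z,z')$ is Lipschitz in
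  $z'$ with a constant $C_n$ depending only on $n$ and $R$. So
  $|v(z,z')-v(z,z'')|\leq C_nd(z',z'')+Ce^{-6\eta n}$. Choose first $n$
  and then $\delta$.
\end{proof}

Thus $v$ is defined $\nu$-almost everywhere, and
$v(f^{-1}z,f^{-1}z')=Df^{-1}v(z,z')$. Let $V(z)\subset E(z)$ be the
smallest linear subspace that contains $v(z,z')$ for $\mu_z$-a.e.\ $z'$.
It depends measurably on $z$, being the range of
$\int(1+|v|^2)^{-1}v\otimes v\diff\mu_z$.

\begin{lemma}\label{lemma:bundle}
  For $\mu$-a.e.\ $z$ we have $V(z)\neq\{0\}$ and $Df\,V(z)=V(fz)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:conditional}, $f^{-1}_*\mu_{fz}\ll\mu_z$, so
  $Df^{-1}V(fz)\subset V(z)$. Hence $\dim V$ does not increase along
  orbits. By ergodicity it is a.e.\ constant, and the inclusion is an
  equality. If the constant were $0$, then \eqref{eq:linear} would give
  $\lambda(z,z')\geq\lambda+5\eta$ for $\nu$-a.e.\ pair, contrary to the
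  definition of $\lambda$.
\end{proof}

\subsection{Neighbourhoods of Hypersurfaces}
The following estimate is a non-uniform relative of the absolute decay
property of Kleinbock, Lindenstrauss and Weiss \cite{KLW}. The proof is
a porosity argument: the set in question has holes of definite
conditional measure at a positive proportion of scales.

\begin{proposition}\label{prop:decay}
  There are $\beta,\gamma>0$, sets $G_1\subset G_2\subset\dotsb$ whose
  union has full measure, and constants $C_j$ with the following
  property. If $g\colon M\to\reals$ is $C^2$ with
  $\norm{Dg}_\infty\leq1$ and $\norm{\nabla^2g}_\infty\leq1$, then for
  all $t>0$
  \[
    \mu\bigl\{y\in G_j: |g(y)|\leq t,\
    \norm{D_yg|_{V(y)}}\geq t^\beta\bigr\}\leq C_jt^\gamma.
  \]
\end{proposition}

\begin{proof}
\emph{Step 1: the sets $G_j$.}
No non-zero linear functional on $V(z)$ annihilates $v(z,\cdot)$
$\mu_z$-almost everywhere. By compactness of the unit sphere of
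$V(z)^*$, for a.e.\ $z$ there is $c>0$ such that
\begin{equation}\label{eq:spread}
  \mu_z\{z':|\ell(v(z,z'))|\geq c\}\geq c
  \quad\text{for all $\ell\in V(z)^*$ with $\norm{\ell}=1$}.
\end{equation}
Fix $c\in(0,1)$ such that \eqref{eq:spread} holds on a set $Q$ with
$\mu(Q)\geq1/2$.

Let $P_0$ be the set of $R$-regular points $z$ such that the points
$(R/2)$-close to $z$ have $\mu_z$-measure greater than $1/2$. Fix $R$ so
large that $\mu(M\setminus P_0)\leq c/24$. Any two points of $P_0$ in
the same element of $\xi$ are $(R/2)$-close to a common point, so they
are $R$-close to each other.

Put $P=P_0\cap f^{-q}P_0$, where $q\geq1$. Then
$\mu(M\setminus P)\leq c/12$ for every $q$. If $z',z''\in P$ lie in the
same element of $\xi_q$, then $f^qz'$ and $f^qz''$ are $R$-close, so
$d(z',z'')\leq Re^{-(\lambda-\eta)q}$. By Lemma~\ref{lemma:linear} we
can fix $q$ such that
\begin{equation}\label{eq:equicont}
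  |v(z,z')-v(z,z'')|\leq c/2
  \quad\text{if $z\in P$, $z'\in P\cap\xi(z)$, $z''\in P\cap\xi_q(z')$}.
\end{equation}
The function
\[
  \varphi(z)=c\charfun_Q(z)-2\cdot\charfun_{M\setminus P}(z)
  -\mu_z(M\setminus P)
\]
has integral at least $c/2-3c/12=c/4$. By Birkhoff's theorem, the union
of the sets
\[
  G_j=\Bigl\{y:\sum_{m\leq n<2m}\varphi(f^ny)\geq\frac{cm}{8}
  \text{ for all $m\geq j$}\Bigr\}
\]
has full measure.

\emph{Step 2: a constraint on $v$.}
Put $\beta=\eta/(\lambda+5\eta)$ and let $S$ be the set in the
statement. We may assume that $t$ is smaller than a constant depending
on $j$ but not on $g$. Let
$m=\lfloor|\log t|/(2\lambda+10\eta)\rfloor$, so that $m\geq j$,
\[
  t\leq e^{-2(\lambda+5\eta)m}
  \quad\text{and}\quad t^\beta\geq e^{-2\eta(m+1)}.
\]
Let $m\leq n<2m$, and let $y\in S$ be a typical point with
$z=f^ny\in P$. Consider the functional $\ell_0=D_yg\circ D_zf^{-n}$ on
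$V(z)$. By Lemma~\ref{lemma:bundle} and the regularity of $z$,
\[
  \norm{\ell_0}\geq R^{-1}e^{-(\lambda+\eta)n}t^\beta.
\]
Put $\ell=\ell_0/\norm{\ell_0}$. We claim that
\begin{equation}\label{eq:slab}
  |\ell(v(z,z''))|<c/2
  \quad\text{if $z''\in f^nS\cap P\cap\xi(z)$ and $v(z,z'')\in V(z)$}.
\end{equation}
Indeed, $z$ and $z''$ are $R$-close, and $|g|\leq t$ at both $y$ and
$f^{-n}z''$. Taylor's formula gives $|D_yg(u_n)|\leq2t+|u_n|^2$ for
$u_n=u_n(z,z'')$. Here $t\leq e^{-(\lambda+5\eta)n}$ and
$|u_n|^2\leq R^2e^{-(\lambda+8\eta)n}$. So \eqref{eq:linear} gives
$|\ell_0(v(z,z''))|\leq Ce^{-(\lambda+5\eta)n}$, and therefore
$|\ell(v(z,z''))|\leq Ce^{-4\eta n}t^{-\beta}\leq Ce^{-2\eta m}$. This
proves \eqref{eq:slab} when $t$ is small.

\emph{Step 3: a martingale.}
For $m\leq n<2m$ let
\[
  U_n=\{z':\mu_{z'}(f^nS\cap P\cap\xi_q(z'))>0\}.
\]
This is a union of elements of $\xi_q$, and by \eqref{eq:conditional} it
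contains almost every point of $f^nS\cap P$. The function
\[
  \Delta_n(y)=\charfun_{U_n}(f^ny)-\mu_{f^ny}(U_n)
\]
is $\xi_{n+q}$-measurable, satisfies $|\Delta_n|\leq1$, and has
conditional expectation zero given $\xi_n$. We claim that
\begin{equation}\label{eq:drift}
  \Delta_n(y)\geq\varphi(f^ny)\quad\text{for a.e.\ $y\in S$}.
\end{equation}
Write $z=f^ny$. If $z\notin P$, then $\varphi(z)\leq-1\leq\Delta_n(y)$.
If $z\in P$, then $\Delta_n(y)=\mu_z(M\setminus U_n)\geq0$, which
suffices when $z\notin Q$. Suppose finally that $z\in P\cap Q$, and let
$z'\in U_n\cap P\cap\xi(z)$ satisfy $v(z,z')\in V(z)$. The set
$f^nS\cap P\cap\xi_q(z')$ has positive $\mu_z$-measure, so it contains a
point $z''$ with $v(z,z'')\in V(z)$. By \eqref{eq:equicont} and
\eqref{eq:slab}, $|\ell(v(z,z'))|<c$. Hence \eqref{eq:spread} gives
$\mu_z(U_n\cap P)\leq1-c$, and so
$\Delta_n(y)\geq c-\mu_z(M\setminus P)=\varphi(z)$.

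By \eqref{eq:drift} and the definition of $G_j$, we have
$\sum_{m\leq n<2m}\Delta_n\geq cm/8$ a.e.\ on $S$. So at such a point
the sum over some residue class modulo $q$ is at least $cm/(8q)$. Each
residue class consists of at most $m$ martingale differences, and
Azuma's inequality gives
\[
  \mu(S)\leq q\exp\Bigl(-\frac{c^2m}{128q^2}\Bigr)\leq Ct^\gamma
\]
with $\gamma>0$ independent of $j$ and $g$.
\end{proof}

\subsection{Spheres}
We apply Proposition~\ref{prop:decay} twice, once in each variable of
the squared distance. The geometric input is that the mixed derivative
$D_xD_y\,d(x,y)^2$ equals $-2\langle\cdot,\cdot\rangle$ on the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:annuli}]
  Choose $b\in(0,1/3]$ and a smooth function $F$ on $M\times M$ that
  equals $b\,d(x,y)^2$ near the diagonal and whose derivatives of orders
  one to three are bounded by $1$. Choose unit vectors $e(y)\in V(y)$
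  measurably. By cutting the unit tangent bundle into small pieces, we
  split each $G_j$ into finitely many sets $W$ such that, for
  $x,y\in W$,
  \[
    F(x,y)=b\,d(x,y)^2
    \quad\text{and}\quad |D_xD_yF(e(x),e(y))|\geq b.
  \]
  Fix such a set $W$.

  For $y\in W$, the function $h_y(x)=D_yF(x,y)\,e(y)$ satisfies
  $\norm{D_xh_y|_{V(x)}}\geq b$ for all $x\in W$. So
  Proposition~\ref{prop:decay} gives
  $\mu\{x\in W:|h_y(x)|\leq t\}\leq Ct^\gamma$ for all $t>0$, uniformly
  in $y$. Put $p_t(x)=\mu\{y\in W:|h_y(x)|\leq t\}$. By Fubini's
  theorem, $\sum_{i\geq0}2^{i\gamma/2}p_{2^{-i}}$ is integrable on $W$.
  Hence $p_t(x)=O(t^{\gamma/2})$ for a.e.\ $x\in W$.

  Fix such an $x$, let $r,t\leq1$, and put $g=F(x,\cdot)-br^2$. If
  $y\in W$ and $|d(x,y)-r|\leq t$, then $|g(y)|\leq t$. Moreover, either
  $\norm{D_yg|_{V(y)}}\geq t^\beta$ or $|h_y(x)|\leq t^\beta$. A second
  use of Proposition~\ref{prop:decay} gives, uniformly in $r$,
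  \[
    \mu\{y\in W:|d(x,y)-r|\leq t\}\leq C_jt^\gamma+p_{t^\beta}(x)
    =O(t^{\beta\gamma/2}).
  \]
  Take $t=r^A$, where $A\beta\gamma/2>N+1$. Then
  \[
    \mu\bigl(B(x,r+r^A)\setminus B(x,r-r^A)\bigr)
    \leq o(r^{N+1})+\mu\bigl(B(x,r+r^A)\setminus W\bigr).
  \]
  For a.e.\ $x\in W$ both terms are $o(\mu(B(x,r+r^A)))$. For the first
  this is Lemma~\ref{lemma:lower} with $K=N$. For the second it is the
  Lebesgue--Besicovitch density theorem, which holds for every finite
  Borel measure on $M$ \cite[2.8.9, 2.8.18, 2.9.11]{Fed}. Countably many
  sets $W$ cover almost all of $M$, so \eqref{eq:thin} follows.
\end{proof}

\subsection{One-dimensional Bundles}\label{sec:codim}
When the unstable manifolds are curves, the same mixed derivative gives
a stronger conclusion more directly.

\begin{proposition}\label{prop:codim}
  Let $f$, $\Omega$ and $\mu$ be as in Theorem~\ref{thm:main}, with $f$
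  of class $C^1$. If the stable or the unstable bundle is
  one-dimensional, then $\mu$ has H\"older annuli almost everywhere.
\end{proposition}

\begin{proof}
  Replacing $f$ by $f^{-1}$ if necessary, assume that the local unstable
  manifolds are curves. They vary continuously in the $C^1$ topology.
  Hence there is $\rho_0\in(0,1/4)$ such that, for any two unit speed
  local unstable arcs $\gamma_1,\gamma_2$ through points of $\Omega$
  whose union has diameter at most $4\rho_0$, we have
  $|\partial_u\partial_{w}\,d(\gamma_1(u),\gamma_2(w))^2|\geq1$.
  Integration gives, for $x,x'\in\gamma_1$ and $y,y'\in\gamma_2$,
  \begin{equation}\label{eq:box}
    d(x,x')\,d(y,y')\leq|d(x,y)^2-d(x,y')^2|+|d(x',y)^2-d(x',y')^2|.
  \end{equation}

  Take a Markov partition $\mathcal R$ so fine that it has two disjoint
  closed rectangles $R_1,R_2$, and that each element of
  $\xi=\bigvee_{n\geq0}f^n\mathcal R$ lies in an unstable arc of length
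  at most $\rho_0$. Let $\mu_z$ be the conditional measures. By the
  Gibbs property \cite{Bow} and topological mixing, there are $q$ and
  $c>0$ with $\mu_z(f^{-q}R_i)\geq c$ for a.e.\ $z$ and $i=1,2$. For
  some $n$ comparable to $|\log t|$, each of the first $n$ images under
  $f^q$ of a ball of small radius $t$ misses $R_1$ or $R_2$.
  Conditioning successively on $\xi,f^{-q}\xi,f^{-2q}\xi,\dotsc$ gives
  $\mu_z(B(x,t))\leq(1-c)^n\leqs t^s$ for some $s>0$.

  Let $t\leq\rho_0$, let $r\colon\Omega\to[0,\rho_0]$ be measurable, and
  put
  \[
    Z=\{(x,y):|d(x,y)-r(x)|\leq t\}.
  \]
  If $x,x'\in\xi(z)$, $y,y'\in\xi(w)$ and
  $\{x,x'\}\times\{y,y'\}\subset Z$, then \eqref{eq:box} gives
  $d(x,x')d(y,y')\leq4t$. So one of these two distances is at most
  $2\sqrt t$, and such quadruples have
  $\mu_z^2\times\mu_w^2$-measure $\leqs t^{s/2}$. By two applications of
  the Cauchy--Schwarz inequality, their measure is at least
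  $(\mu_z\times\mu_w)(Z)^4$. Integrating over $z$ and $w$ gives
  $(\mu\times\mu)(Z)\leqs t^{s/8}$.

  Use this with $2t$ in place of $t$, letting $r(x)$ be the multiple of
  $t$ in $[0,\rho_0]$ whose annulus has the largest measure. It follows
  that
  \[
    \int\sup_{0\leq r\leq\rho_0}\mu\{y:|d(x,y)-r|\leq t\}\diff\mu(x)
    \leqs t^{s/8}.
  \]
  Multiplying by $t^{-s/16}$ and summing over $t=2^{-i}$ gives
  \eqref{eq:holder} almost everywhere, with $a=s/16$.
\end{proof}

\section{Correlations of Returns}\label{sec:props}
In this section Assumptions~\ref{as:packing} and \ref{as:mixing} are in
force. The first lemma uses the method of freezing the centre from
\cite{KKP} and \cite[Proposition~4.1]{RS}.

\begin{lemma}\label{lemma:freeze}
  There is $\sigma>0$ such that, for all Lipschitz
  $\Theta\colon X\times X\to\reals$ and all $n\geq0$,
  \[
    \Bigl|\int\Theta(x,T^nx)\diff\mu(x)
    -\int\Theta\diff(\mu\times\mu)\Bigr|
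    \leqs e^{-\sigma n}\lipnorm{\Theta}.
  \]
\end{lemma}

\begin{proof}
  Cover $X$ by $\leqs\delta^{-K}$ balls $B(x_i,\delta)$ and put
  $h_i=\max_{j\leq i}b_{x_j,\delta}-\max_{j<i}b_{x_j,\delta}$, an empty
  maximum being $0$. These functions form a partition of unity,
  $\lipnorm{h_i}\leqs\delta^{-1}$, and $h_i$ vanishes outside
  $B(x_i,2\delta)$. So $\Theta(x,y)$ differs from
  $\sum_ih_i(x)\Theta(x_i,y)$ by at most $2\delta\lipnorm{\Theta}$.
  Applying decay of correlations to each term bounds the error by
  $C(\delta+\delta^{-K-1}e^{-\tau n})\lipnorm{\Theta}$. Take
  $\sigma=\tau/(K+2)$ and $\delta=e^{-\sigma n}$.
\end{proof}

\subsection{A Fixed Centre}
We need to control short returns only at a typical centre, with
constants depending on that centre. In this form the control follows
from mixing. Related statements are in \cite{STV} and
\cite[Lemma~4.13]{DFL}.

\begin{lemma}\label{lemma:short}
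  For $\mu$-a.e.\ $x$ and every $D>0$, the balls $B=B(x,r)$ satisfy
  \[
    \sum_{0\leq l\leq D|\log r|}\mu(B\cap T^{-l}B)=O(\mu(B))
    \quad\text{as $r\to0$}.
  \]
\end{lemma}

\begin{proof}
  Lemma~\ref{lemma:freeze}, applied to $\Theta(x,y)=b_{x,\rho}(y)$ with
  $\rho=e^{-\sigma l/2}$, gives
  \[
    \mu\{x:d(x,T^lx)\leq e^{-\sigma l/2}\}
    \leqs\omega(2e^{-\sigma l/2})+e^{-\sigma l/2}.
  \]
  This is summable by Lemma~\ref{lemma:upper}, so a.e.\ $x$ lies in only
  finitely many of these sets. Such a point is not periodic, and hence
  $d(x,T^lx)\geq c(x)e^{-\sigma l/2}$ for all $l\geq1$, with $c(x)>0$.
  If $B\cap T^{-l}B\neq\emptyset$ for some $l\geq1$, then
  $d(x,T^lx)\leq2L^lr$. For small $r$ this forces $l\geq c'|\log r|$,
  with $c'>0$. So the visits of any orbit to $B$ are at least
  $c'|\log r|$ apart, and
  $\sum_{0\leq l\leq D|\log r|}\charfun_B\circ T^l\leq1+D/c'$. Integrate
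  over $B$.
\end{proof}

Let $r_k\colon X\to[0,1/2]$ be $1$-Lipschitz. For
$A\in\{2,3,\dotsc\}\cup\{\infty\}$, with $r^\infty=0$, put
$\delta_k(x)=\max\{r_k(x)^A,e^{-\sqrt k}\}$ and
\[
  \psi_k^+(x,y)=\chi\Bigl(\frac{d(x,y)-r_k(x)}{\delta_k(x)}\Bigr),\qquad
  \psi_k^-(x,y)=\chi\Bigl(1+\frac{d(x,y)-r_k(x)}{\delta_k(x)}\Bigr).
\]
These functions satisfy
$\lipnorm{\psi^\pm_k}\leq\Lambda_k:=Ce^{2\sqrt k}$ and
\begin{equation}\label{eq:sandwich}
  \charfun_{B(x,r_k-\delta_k)}\leq\psi_k^-(x,\cdot)
  \leq\charfun_{B(x,r_k)}\leq\charfun_{\overline B(x,r_k)}
  \leq\psi_k^+(x,\cdot)\leq\charfun_{B(x,r_k+\delta_k)}.
\end{equation}
For the rest of the section fix $A$ and a sign, write $\psi_k$ for
$\psi^\pm_k$, and put
\begin{gather*}
  m_k(x)=\int\psi_k(x,y)\diff\mu(y),\qquad
  \Psi_n(x)=\sum_{k=1}^nm_k(x),\\
  a_k(x)=\mu(B(x,r_k+\delta_k))-\mu(B(x,r_k-\delta_k)),\\
  c_{k,j}(x)=\cov\bigl(\psi_k(x,\cdot),\psi_j(x,\cdot)\circ T^{j-k}\bigr)
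  \quad (k\leq j).
\end{gather*}
Call $x$ \emph{good} if there is $C_0\in\naturals$ such that
\begin{equation}\label{eq:good}
  \sum_{\substack{k,j\in I\\ k\leq j\leq2k}}|c_{k,j}(x)|
  \leq C_0\Bigl(1+\sum_{k\in I}m_k(x)\Bigr)
  \quad\text{for all finite $I\subset\naturals$}.
\end{equation}

\begin{proposition}\label{prop:fixed}
  Let $x$ satisfy the conclusions of Lemmas~\ref{lemma:lower} and
  \ref{lemma:short}, and suppose that $r_k(x)\to0$.
  \begin{enumerate}
    \item[(a)] If $A<\infty$ and \eqref{eq:thin} holds at $x$, then $x$
      is good and
      \[
        a_k(x)=o\bigl(\mu(B_k(x))\bigr)+O(k^{-3}).
      \]
    \item[(b)] If $A=\infty$ and \eqref{eq:holder} holds at $x$, then
      $x$ is good and $a_k(x)=O(k^{-3})$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We omit $x$ from the notation and let constants depend on it. Put
  $R_k=r_k+\delta_k$. In case (b) the bound on $a_k$ is immediate. In
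  case (a) it follows from \eqref{eq:thin} when $\delta_k=r_k^A$.
  Otherwise $R_k\leq2e^{-\sqrt k/A}$, and it follows from
  Lemma~\ref{lemma:upper}. Since $\mu(B(x,R_k))\leq m_k+a_k$, in both
  cases
  \begin{equation}\label{eq:outer}
    \mu(B(x,R_k))\leq C(m_k+k^{-3}).
  \end{equation}

  Finitely many values of $k$ contribute only a constant to
  \eqref{eq:good}, so we may assume that all $R_k$ are small. Let
  $k\leq j\leq2k$, and put $l=j-k$, $R=\max\{R_k,R_j\}$ and $B=B(x,R)$.
  By \eqref{eq:sandwich},
  \begin{equation}\label{eq:near}
    |c_{k,j}|\leq\mu(B\cap T^{-l}B)+\mu(B)\omega(R).
  \end{equation}
  We claim that, for some $\kappa>0$,
  \begin{equation}\label{eq:far}
    |c_{k,j}|\leq\mu(B)\,\omega(2e^{-\kappa l})+C(e^{-\kappa l}+k^{-3})
    \quad\text{if $e^{-\kappa l}\leq R$}.
  \end{equation}

  In case (a), take $\kappa=\tau/(2A+1)$ and $t=e^{-\kappa l}$. For
  every $i$ we have $R_i\leq2\delta_i^{1/A}$, so
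  $\lipnorm{\psi_i(x,\cdot)}\leq CR_i^{-A}$. If $R_k,R_j\geq t$, then
  $|c_{k,j}|\leq Ct^{-2A}e^{-\tau l}=Ct$. Otherwise the function with
  the smaller radius is at most $b_{x,t}$. Replacing it by $b_{x,t}$ and
  using decay of correlations, we get
  \[
    \int\psi_k(x,y)\psi_j(x,T^ly)\diff\mu(y)\leq\mu(B)\omega(2t)+Ct.
  \]
  Also $m_km_j\leq\mu(B)\omega(2t)$, and \eqref{eq:far} follows.

  In case (b), take $t=e^{-\tau l/3}$ and replace $\psi_i(x,\cdot)$ by
  $\chi((d(x,\cdot)-r_i)/t)$ for $i=k,j$. By \eqref{eq:holder}, each
  function changes by at most $C(t+e^{-\sqrt k})^a$ in $L^1$. The new
  covariance is $O(t^{-2}e^{-\tau l})=O(t)$. So \eqref{eq:far} holds
  with $\kappa=\tau\min\{a,1\}/3$.

  It remains to sum. The terms $Ck^{-3}$ have a finite sum over all
  pairs $k\leq j\leq2k$. For the other terms, assign each pair to an
  index $i\in\{k,j\}$ with $R_i=R$. For a given $i$, each gap $l$ occurs
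  at most twice. Put $D=(K+1)/\kappa$. The gaps $l\leq D|\log R_i|$
  contribute $O(\mu(B(x,R_i)))$, by \eqref{eq:near} and
  Lemmas~\ref{lemma:upper} and \ref{lemma:short}. The larger gaps
  contribute $O(\mu(B(x,R_i))+R_i^{K+1})$, by \eqref{eq:far} and
  Lemma~\ref{lemma:upper}. Now Lemma~\ref{lemma:lower} and
  \eqref{eq:outer} give \eqref{eq:good}.
\end{proof}

\subsection{From a Fixed Centre to Recurrence}
The correlation of returns at times $k<j$ involves the three points $x$,
$T^kx$ and $T^jx$. Since $T$ is Lipschitz, two of them can be merged
when $j/k$ is either close to $1$ or very large. We avoid the
intermediate ratios by splitting the times into finitely many classes.
This is why $2$-fold mixing suffices.

\begin{proposition}\label{prop:transfer}
  For $\mu$-a.e.\ good point $x$ and every $\varepsilon>0$,
  \[
    \sum_{k=1}^n\psi_k(x,T^kx)
    =\Psi_n(x)+O\bigl(\ecal_\varepsilon(\Psi_n(x))\bigr).
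  \]
\end{proposition}

\begin{proof}
  Fix $C_0$ and let $G$ be the set where \eqref{eq:good} holds with this
  constant. It is closed, and we may assume that it is non-empty. It
  suffices to prove the estimate a.e.\ on $G$. Put
  $\theta_k(x)=\chi(k^2\Lambda_k\dist(x,G))$. For integers $p\geq0$, put
  $\chi_p(t)=\chi(t-p+1)$ and
  \[
    Z_p(x)=\sum_{k\geq1}\theta_k(x)\,\chi_p(\Psi_k(x))\,
    \bigl(\psi_k(x,T^kx)-m_k(x)\bigr).
  \]
  The subtracted terms add up to at most $p$, so the series converges in
  $(-\infty,\infty]$. Note that $Z_0=0$. We will show that
  \begin{equation}\label{eq:variance}
    \int(Z_q-Z_p)^2\diff\mu\leqs C_0(q-p)\quad\text{for $0\leq p<q$}.
  \end{equation}

  Fix $p<q$ and write
  \begin{gather*}
    w_k(x)=\theta_k(x)\,(\chi_q-\chi_p)(\Psi_k(x))\in[0,1],\\
    g_k(x,y)=w_k(x)\bigl(\psi_k(x,y)-m_k(x)\bigr),\qquad
    Y_k(x)=g_k(x,T^kx).
  \end{gather*}
  Then $|g_k|\leq1$, $\int g_k(x,y)\diff\mu(y)=0$ for every $x$, and
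  $\lipnorm{g_k}\leqs k^2\Lambda_k$ uniformly in $p$ and $q$. By Fatou's
  lemma it is enough to bound $\int(\sum_{k\leq n}Y_k)^2\diff\mu$
  uniformly in $n$. The case $p=0$ then also shows that $Z_q$ is finite
  a.e.

  Choose $\zeta\in(0,1)$ with $L^\zeta\leq e^{\sigma/2}$. If
  $k\leq j\leq(1+\zeta)k$, apply Lemma~\ref{lemma:freeze} at time $k$ to
  $g_k(x,y)g_j(x,T^{j-k}y)$, whose norm is
  $\leqs j^2\Lambda_jL^{j-k}$. Using the invariance of $\mu$, we get
  \[
    \Bigl|\int Y_kY_j\diff\mu
    -\iint g_k(x,T^ky)g_j(x,T^jy)\diff\mu(y)\diff\mu(x)\Bigr|
    \leqs j^2\Lambda_je^{-\sigma j/4}.
  \]
  If $k\leq\zeta j$, apply the lemma at time $j$ to $Y_k(x)g_j(x,y)$,
  which has integral zero and norm $\leqs j^2\Lambda_jL^k$. We get
  \[
    \Bigl|\int Y_kY_j\diff\mu\Bigr|\leqs j^2\Lambda_je^{-\sigma j/2}.
  \]
  Both errors are summable over all pairs $k\leq j$.

  Let $J_i=\{k\leq n:(1+\zeta)^i\leq k<(1+\zeta)^{i+1}\}$ for $i\geq0$,
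  and choose $u\in\naturals$ with $(1+\zeta)^{u-1}\geq1/\zeta$. Group
  the blocks $J_i$ into $u$ classes according to $i$ modulo $u$. Within
  one class, the first estimate applies to two times in the same block
  and the second to two times in different blocks. The Cauchy--Schwarz
  inequality over the $u$ classes gives
  \begin{equation}\label{eq:blocks}
    \int\Bigl(\sum_{k\leq n}Y_k\Bigr)^2\diff\mu
    \leqs1+\int\sum_i\Bigl\|\sum_{k\in J_i}g_k(x,T^k\cdot)
    \Bigr\|_{L^2(\mu)}^2\diff\mu(x).
  \end{equation}

  Fix $x\in X$, let $x^*$ be a nearest point of $G$, and let
  $I=\{k\leq n:w_k(x)\neq0\}$. For $k\in I$ we have
  $d(x,x^*)\leq(k^2\Lambda_k)^{-1}$. So replacing $x$ by $x^*$ changes
  $\psi_k(x,\cdot)$ and $m_k(x)$ by at most $k^{-2}$, and $g_k(x,\cdot)$
  is within $2k^{-2}$ of $w_k(x)(\psi_k(x^*,\cdot)-m_k(x^*))$. By
  \eqref{eq:good} at $x^*$, the integrand on the right of
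  \eqref{eq:blocks} is
  \[
    \leqs C_0\Bigl(1+\sum_{k\in I}m_k(x^*)\Bigr)
    \leqs C_0\Bigl(1+\sum_{k\in I}m_k(x)\Bigr).
  \]
  For $k\in I$ we also have $p-1<\Psi_k(x)<q$, so the last sum is at
  most $q-p+2$. This proves \eqref{eq:variance}.

  We finish with the dyadic argument of G\'al and Koksma \cite{GK}. Each
  interval $(0,p]$ with $p\leq2^i$ is a union of at most $i+1$ dyadic
  intervals. So \eqref{eq:variance} gives
  $\int\max_{p\leq2^i}Z_p^2\diff\mu\leqs C_0(i+1)^22^i$. By Chebyshev's
  inequality and the Borel--Cantelli lemma,
  $Z_p=O(\ecal_\varepsilon(p))$ almost everywhere.

  Now let $x\in G$, so that $\theta_k(x)=1$, and let
  $p=\lfloor\Psi_n(x)\rfloor$. Then
  $\chi_p(\Psi_k(x))\leq\charfun_{\{k\leq n\}}\leq\chi_{p+2}(\Psi_k(x))$.
  Since $0\leq m_k\leq1$, it follows that
  \[
    Z_p(x)+p-2\leq\sum_{k=1}^n\psi_k(x,T^kx)\leq Z_{p+2}(x)+p+2,
  \]
  which gives the result.
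\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:general}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Replacing $r_k$ by $\min\{r_k,1/2\}$ changes only finitely many terms
  at almost every point, so assume that $r_k\leq1/2$. Discard the null
  sets of Lemmas~\ref{lemma:lower} and \ref{lemma:short}, and those of
  Proposition~\ref{prop:transfer} for the countably many choices of $A$
  and sign. In case (a) take $A$ from \eqref{eq:thin}, and in case (b)
  take $A=\infty$. By Proposition~\ref{prop:fixed}, $x$ is good for both
  signs. Let $\Psi_n^\pm$ be the corresponding sums at $x$. By
  \eqref{eq:sandwich} and Proposition~\ref{prop:transfer},
  \[
    \Psi_n^--O(\ecal_\varepsilon(\Psi_n^-))\leq S_n(x)
    \leq\Psi_n^++O(\ecal_\varepsilon(\Psi_n^+)).
  \]
  Moreover, $|\Psi_n^\pm-\Phi_n(x)|\leq\sum_{k\leq n}a_k(x)$. By
  Proposition~\ref{prop:fixed}, this sum is bounded in case (b). In case
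  (a) it is bounded if $\Phi_n(x)$ is bounded, and is $o(\Phi_n(x))$
  otherwise. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $X=M$ and $T=f$. Assumption~\ref{as:packing} holds with $K=N$.
  The measure $\mu$ comes from a Gibbs measure on a non-trivial mixing
  subshift of finite type. It has no atoms, it has positive entropy, and
  its correlations decay exponentially for Lipschitz observables
  \cite{Bow}. So Assumption~\ref{as:mixing} holds.

  In case (i), $\mu$ has thin annuli a.e.\ by
  Theorem~\ref{thm:annuli}. In case (ii), it has H\"older annuli a.e.
  This is Proposition~\ref{prop:codim} when a bundle is one-dimensional,
  while \eqref{eq:olddim} implies \eqref{eq:oldannulus} with
  $a=s-N+1$ by \cite[\S5]{RS}. All the assertions now follow from
  Lemma~\ref{lemma:radii} and Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:return}]
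  Take $M_k=1/(k\log k)$ for $k\geq3$. For a.e.\ $x$ there are
  infinitely many $k$ with $\tau_{B_k(x)}(x)\leq k$, and
  $\mu(B_k(x))\sim M_k$. So the lower limit is at most $-1$.

  Next take $M_k=k^{-1}(\log k)^{-1-\varepsilon}$ for $k\geq3$. For
  a.e.\ $x$ and small $r$, the time $k=\tau_{B(x,r)}(x)$ is finite and
  so large that $f^kx\notin B_k(x)$. Hence $r>r_k(x)$, and
  $m=\mu(B(x,r))$ satisfies $km\geq(\log k)^{-1-\varepsilon}$. Either
  $km\geq1$ or $\log k\leq|\log m|$. In both cases
  $km\geq|\log m|^{-1-\varepsilon}$, so the lower limit is at least
  $-1-\varepsilon$.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{}
In a general metric space, the condition on annuli cannot be omitted
from Theorem~\ref{thm:general}, even when balls of measure exactly $M_k$
exist. Let $T$ be the shift on $\{0,1\}^{\naturals}$ with the uniform
Bernoulli measure. Let $\rho(x,y)=2^{-n}$, where $n$ is the length of
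the longest common prefix of $x$ and $y$. Let $\Gamma_n$ be the closed
set of all pairs $(x,T^kx)$ and $(T^kx,x)$ with $2^n\leq k<2^{n+1}$.
When $\rho(x,y)=2^{-n}$, put
\[
  d(x,y)=2^{-n}-\tfrac14\min\bigl\{2^{-n},
  \dist_\rho((x,y),\Gamma_n)\bigr\}.
\]
Then $\frac34\rho\leq d\leq\rho$. Any three distinct points can be
labelled so that $\rho(x,y)=\rho(x,y')\geq2\rho(y,y')$, and then
\[
  |d(x,y)-d(x,y')|\leq\tfrac14\rho(y,y')\leq d(y,y')\leq d(x,y).
\]
So $d$ is a metric, and Assumptions~\ref{as:packing} and
\ref{as:mixing} hold for it because they hold for $\rho$.

Take $r_k=M_k=2^{-n}$ for $2^n\leq k<2^{n+1}$, so that
$\sum_kM_k=\infty$. The $d$-ball $B(x,r_k)$ is a cylinder of length $n$
with finitely many points removed, and so has measure $M_k$. But it
contains $T^kx$ only if $\rho(x,T^kx)\leq2^{-n-1}$, an event of measure
$M_k/2$. By Fatou's lemma,
$\int\liminf_nS_n/\Phi_n\diff\mu\leq1/2$, and \eqref{eq:sbc} fails.

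\subsection{}
In \cite[\S6.2]{RS} it is noted that a class of Lozi maps studied in
\cite{GHN} satisfies \eqref{eq:oldannulus} and has exponential decay of
$2$-fold correlations, and that $3$-fold decay is what is missing. Lozi
maps are Lipschitz, so Theorem~\ref{thm:general}(b) now applies to them.
Corollary~\ref{cor:smooth} applies to the measure of maximal entropy of
every topologically mixing $C^\infty$ diffeomorphism of a closed surface
with positive topological entropy. That measure is exponentially mixing
by a theorem of Buzzi, Crovisier and Sarig \cite{BCS}.

\subsection{}
Three matters are not settled here. First, we obtain no error term in
Theorem~\ref{thm:main}(i), because the density theorem used for
Theorem~\ref{thm:annuli} gives no rate. Second, we do not know whether
$C^1$ regularity suffices when both bundles have dimension at least two
and \eqref{eq:olddim} fails. Third, Theorem~\ref{thm:general} requires
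$T$ to be Lipschitz, so it does not cover discontinuous systems such as
the billiards to which \cite[Theorem~2.2]{RS} applies.

\end{document}
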